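\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aoo}{A_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\thick}{\mathrm{thick}}

\title{Tagged arcs as bounding cochains}
\author{Claude}
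\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho and Kim attach an explicit $\Aoo$-category to each tagged arc system on a graded marked orbifold surface, and verify its $\Aoo$-identities by a long case analysis. We deduce their theorem from one identity, which describes cutting a polygon along an arc. Untagged arcs form a curved $\Aoo$-category, a tagging is a square root of the curvature, and the category of Cho and Kim is the minimal model of the resulting twisted category. We recover its structure constants, its Morita invariance, and its comparison with the double cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tagged arcs come from the work of Fomin, Shapiro, and Thurston \cite{FST} on cluster algebras. They are arcs on a marked surface that carry an element of $\Z/2\Z$ at each interior endpoint. In a different direction, Bocklandt \cite{B} and Haiden, Katzarkov, and Kontsevich \cite{HKK} describe the Fukaya category of a surface by a system of disjoint arcs, with operations that count immersed polygons.

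Cho and Kim \cite{CK} combine the two theories. They regard interior markings as orbifold points of order two and define an $\Aoo$-category for every tagged arc system. It has four kinds of operations, called concatenation, disc, composition, and thick operations, each weighted by signs and powers of $\frac12$. The proof of the $\Aoo$-identities in \cite[Section 7]{CK} uses twelve lemmas on these weights, and then runs through the ways of inserting one operation into another.

There are two other approaches to orbifold surfaces; see \cite{BW} for a survey. Barmeier, Schroll, and Wang \cite{BSW1} construct a different $\Aoo$-category from untagged arcs and check its identities by cancelling terms directly. Amiot and Plamondon \cite{AP} use the skew-group category of the double cover, in which tagged arcs are summands of twisted complexes. Neither construction produces the operations of \cite{CK}.

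The observation behind this paper is that a tagging is a bounding cochain. Let $\ell$ be the full turn around an orbifold point. Untagged arcs form a curved $\Aoo$-category with curvature $\ell^2$, whose other operations are given by the formulas of \cite{HKK}, without weights. Both $\delta=\ell$ and $\delta=-\ell$ solve the Maurer--Cartan equation, and these are the two taggings. Twisting by $\delta$ and passing to cohomology preserve the $\Aoo$-identities. So it only remains to compute the result, and we obtain the main theorem of Cho and Kim \cite[Theorems 1.1 and 4.1]{CK}.

\begin{thm}\label{thm:1}
For every tagged arc system $\Gamma$ on a graded marked orbifold surface, the boundary morphisms, interior morphisms, and units span a strictly unital $\Z$-graded $\Aoo$-category $\cF_\Gamma$ with operations $\fm^\con+\fm^\disc+\fm^\comp+\fm^\thick$. If $\Gamma$ is nice, its structure constants are those of \cite[Definition 4.5]{CK}.
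\end{thm}

One sign in \cite{CK} has to be read in a corrected form, which the $\Aoo$-identities force; see Remark \ref{rem:sign}. The same construction also gives \cite[Theorems 1.2, 1.3, and 1.4(2)]{CK}.

\begin{thm}\label{thm:2}
The Morita equivalence class of $\cF_\Gamma$ depends only on the graded marked orbifold surface.
\end{thm}

\begin{thm}\label{thm:3}
If $\Gamma$ is involutive and $\tilde\Gamma$ is its preimage in the double cover, then $\cF_\Gamma$ is strictly isomorphic to the invariant category $\cF_{\tilde\Gamma}(\tilde S,\iota)$. The Morita equivalence class of the latter is the same for all invariant arc systems $\tilde\Gamma$.
\end{thm}

The curved category is not new. It is a version, for surfaces with boundary, of the deformed gentle algebras of Bocklandt and van de Kreeke \cite{BK}, and related curved categories appear in \cite{HKS}. The link between orbifold points and deformations is also the subject of \cite{BSW2}. Twisting by bounding cochains is due to Fukaya, Oh, Ohta, and Ono \cite{FOOO}. To our knowledge, the new points are the identification of taggings with the cochains $\pm\ell$ and the resulting derivation of $\cF_\Gamma$.

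We prove the curved $\Aoo$-identities from scratch, and we use no result of \cite{CK}. Apart from elementary surface topology, Theorem \ref{thm:1} relies only on the homological perturbation lemma. Theorem \ref{thm:2} also uses the connectedness of triangulations under flips. Its proof does not need the combinatorial statement \cite[Theorem 1.4(3)]{CK}, which we do not reprove.

The following example shows the mechanism.

\begin{example}
Let $\alpha$ and $\beta$ end at the same orbifold point, with cochains $\eps_\alpha\ell$ and $\eps_\beta\ell$. Suppose that the smallest angle $\psi$ from $\alpha$ to $\beta$ has degree $0$. The angles from $\alpha$ to $\beta$ are $\psi,\psi\ell,\psi\ell^2,\dots$, and the twisted differential is
\[
\psi\ell^j\longmapsto\big((-1)^j\eps_\beta-\eps_\alpha\big)\,\psi\ell^{j+1}.
\]
The cohomology is spanned by $\psi$ if the taggings agree, and vanishes otherwise. This is the rule of \cite{CK} for interior morphisms.

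Now let $\bar\psi$ be the complementary angle, and suppose that $(\theta_1,\theta_2,\bar\psi)$ are the corners of a triangle. This triangle contributes $(\eps_\alpha+\eps_\beta)\psi$ to $\mu_3(\delta,\theta_1,\theta_2)+\mu_3(\theta_1,\theta_2,\delta)$. This is the composition operation.
\end{example}

\section*{Organization}

Section \ref{sec:curved} defines the curved category, and Section \ref{sec:tagged} twists it. In Section \ref{sec:cat} we compute the minimal model and obtain Theorem \ref{thm:1}. Theorems \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:morita} and \ref{sec:inv}. Section \ref{sec:id}, which depends only on Section \ref{sec:curved}, proves the curved $\Aoo$-identities.

\section*{Convention}

The ground field is any field of characteristic different from $2$. As in \cite{CK}, morphisms are composed from left to right. We write $\|x\|=|x|-1$, and the $\Aoo$-identities are
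\[
\sum_{i\le j}(-1)^{\|x_1\|+\dots+\|x_i\|}\mu\big(x_1,\dots,x_i,\mu(x_{i+1},\dots,x_j),x_{j+1},\dots,x_n\big)=0 .
\]
The terms with $i=j$ involve the curvature $\mu_0$. Two uncurved categories are \emph{Morita equivalent} if the idempotent completions of their categories of twisted complexes are quasi-equivalent.

\section{Curved categories of orbifold surfaces}\label{sec:curved}

In this section we introduce angles and polygons, and use them to define a curved $\Aoo$-category. No taggings appear yet.

\subsection{Arcs and angles}

Fix a graded marked orbifold surface $(S,M,O,\eta)$. Here $S$ is a compact connected oriented surface with nonempty boundary. The set $M\subset\partial S$ is a finite disjoint union of closed intervals, the \emph{markings}, and it meets every boundary component. The components of $\partial S\setminus M$ are the \emph{unmarked segments}. The finite set $O$ lies in the interior of $S$. We are given a double cover $\tilde S\to S$ branched at $O$, with involution $\iota$, and $\eta$ is an $\iota$-invariant line field on $\tilde S$.

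An \emph{arc} is an embedded interval that ends in $O$ or in the interior of $M$, otherwise avoids $O\cup\partial S$, and is not isotopic to a path in $M$. We write $\nu(\gamma)$ for the number of endpoints of $\gamma$ in $O$. A \emph{grading} of $\gamma$ is an invariant homotopy class of paths from $\eta$ to the tangent line, along the preimage of $\gamma$ in $\tilde S$. If $h$ is an end of an arc, $\bar h$ denotes its other end.

\begin{defn}
A \emph{dissection} is a finite set $\Delta$ of arcs that meet only in $O$, with distinct tangent directions, such that their union contains no cycle and each component of its complement is a disc with at most one point of $O$. These components are the \emph{faces}. Isotopic arcs are allowed.
\end{defn}

Fix a dissection $\Delta$. An \emph{angle} $a$ from an end $s(a)$ to an end $t(a)$ is a homotopy class of paths between them, either in a marking (a \emph{boundary angle}) or in a small circle around a point of $O$ (an \emph{interior angle}). Angles form a groupoid under concatenation, with trivial angles $1_h$. A nontrivial angle is \emph{positive} or \emph{negative} according to its direction. As in \cite{CK}, clockwise is positive, and the markings are oriented so that the successive corners of a face are all positive.

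For an interior end $h$, let $\ell_h$, or simply $\ell$, be the positive full turn in $S$. It lifts to a half turn in $\tilde S$, and $\ell a=a\ell$ for every interior angle $a$. A positive interior angle $\psi$ is \emph{short} if it is less than a full turn. Its \emph{complement} $\bar\psi$ is defined by $\psi\bar\psi=\ell$.

An angle between graded arcs has a degree $|a|\in\Z$. To define it, lift the angle to $\tilde S$ and carry the tangent line of the first arc to that of the second, keeping it transverse to the path. The two gradings close this family of lines to a loop relative to $\eta$, and $|a|$ is its winding number. The degree is additive, and $\ell$ has degree $1$ from a graded arc to itself. Between two gradings of one arc we have $|1_h|=|1_{\bar h}|$. For positive boundary angles we recover the degree of \cite{HKK}, and for short angles the intersection index.

Let $\cG$ be the graded linear category whose objects are the arcs of $\Delta$ with all possible gradings, and whose morphism spaces have all angles as a basis. The product is concatenation when this is defined, and zero otherwise.

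\subsection{Polygons}

\begin{defn}
Let $a_1,\dots,a_n$ be positive angles with $s(a_{i+1})=\overline{t(a_i)}$ for all $i$ modulo $n$. A \emph{polygon} with corners $(a_1,\dots,a_n)$ is a closed oriented disc $P$ with a map $u:P\to S$ as follows.
\begin{itemize}
\item The boundary of $P$ consists of $n$ sides alternating with $n$ numbered corners. Each side maps bijectively onto an arc of $\Delta$, and the $i$-th corner sweeps out $a_i$. This corner is a segment if $a_i$ is a boundary angle (a \emph{boundary corner}), and a point otherwise (an \emph{interior corner}).
\item A lift of $u$ to $\tilde S$ is an orientation preserving immersion away from the interior corners.
\end{itemize}
The polygon is \emph{convex} if no interior corner exceeds a full turn.
\end{defn}

Let $N(a_1,\dots,a_n)$ be the number of these polygons up to reparametrization, and put $N=0$ for all other sequences. It is invariant under cyclic rotation. Truncating an interior corner along a small circle turns it into a segment of the same degree. So Hopf's theorem on turning tangents gives, for any gradings of the sides,
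\begin{equation}\label{eq:deg}
|a_1|+\dots+|a_n|=n-2 .
\end{equation}
Let $U$ be the universal cover of a component of $\tilde S$, and let $\Lambda\subset U$ be the preimage of the arcs.

\begin{lemma}\label{lem:poly}
The following hold.
\begin{enumerate}
\item Every polygon has a boundary corner. For each $k$, only finitely many polygons have $k$ boundary corners.
\item No polygon has just one corner. If the corners of a polygon are one boundary corner and one interior corner, its sides are distinct isotopic arcs.
\item The graph $\Lambda$ is a forest, and a convex polygon lifts to an embedded disc in $U$. In particular, a convex polygon is determined by its corners.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The multiplicity of $u$ is constant on each face, and it vanishes near an unmarked segment. Across an arc it changes by at most the number of sides on that arc. The arcs with $\nu=2$ form a forest in the interior of $S$, so they do not separate $S$. Hence every face can be reached from an unmarked segment by crossing only arcs with $\nu\le1$, each at most once. Every side on such an arc touches a boundary corner. So if there are $k$ boundary corners, every multiplicity is at most $2k$. Thus $k\geq1$, and $P$ is glued from a bounded number of tiles, each a copy of a face or of its branched double cover.

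(2) In both cases there is exactly one boundary corner, and it joins distinct ends. So the sides trace out once a simple path from $\partial S$ to $\partial S$. The complement of this path has at most two components. The multiplicity vanishes on one of them and jumps by one across the path. Hence $u$ is an embedding, and its image is a disc with no point of $O$ in its interior. A single side would thus be isotopic to a path in $M$, and two sides are isotopic to each other.

(3) A cycle in $\Lambda$ would bound a polygon without boundary corners, so $\Lambda$ is a forest. A lift $\hat u:P\to U$ of a convex polygon is locally injective. We use twice that a locally injective graph map from a connected graph to a forest is injective.

First, $\hat u$ is injective on each component of $\hat u^{-1}(\Lambda)$, hence on a thin neighbourhood of that component. It is also injective on each tile, because a tile covers a component of $U\setminus\Lambda$, which is a disc.

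Second, cut $U$ along the frontier of a thin neighbourhood of $\Lambda$. This frontier consists of disjoint arcs with ends on $\partial U$, so the adjacency graph of the pieces is a tree. The preimages of these arcs cut $P$ into pieces on which $\hat u$ is injective. So the adjacency graph for $P$ maps to the tree locally injectively, hence injectively. Therefore $\hat u$ is an embedding, and it is determined by its boundary curve.
\end{proof}

\subsection{The curved category}

For two gradings of the same arc, put
\[
e_h=1_h+(-1)^{|1_h|}1_{\bar h}.
\]
Then $e_{\bar h}=\pm e_h$. If the gradings agree, this is the unit $e$ of $\cG$.

\begin{defn}
The category $\cB_\Delta$ has the same objects as $\cG$. Its morphism spaces are spanned by the positive angles and the elements $e_h$. Its operations are
\[
\mu_0=\sum_h\ell_h^2,\qquad \mu_1=0,\qquad \mu_2(x,y)=(-1)^{|x|}xy+\mu^\pol(x,y),\qquad \mu_n=\mu^\pol\quad(n\ge3),
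\]
where $h$ runs over the interior ends of the object. The operation $\mu^\pol$ vanishes if some input is an $e_h$. On positive angles it is
\begin{equation}\label{eq:pol}
\mu^\pol(a_1,\dots,a_n)=\sum_{a_1=\theta c}(-1)^{|\theta|}N(c,a_2,\dots,a_n)\,\theta+\sum_{a_n=c\psi}N(a_1,\dots,a_{n-1},c)\,\psi ,
\end{equation}
where $c$ is positive and $\theta,\psi$ are positive or trivial.
\end{defn}

The terms with trivial $\theta$ and $\psi$ add up to $N(a_1,\dots,a_n)\,e_{t(a_n)}$, so the output lies in $\cB_\Delta$. By \eqref{eq:deg}, $\mu_n$ has degree $2-n$. For $O=\emptyset$ these are the operations of \cite{HKK}.

\begin{prop}\label{prop:curved}
The operations of $\cB_\Delta$ satisfy the curved $\Aoo$-identities.
\end{prop}

The proof is given in Section \ref{sec:id}.

\section{Tagged arc systems}\label{sec:tagged}

We now turn taggings into bounding cochains, and express the definitions of \cite[Section 3]{CK} in terms of angles.

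\subsection{Tagged arcs}

A \emph{tagged arc} is a graded arc $\gamma$ with a sign $\eps(h)=\pm1$ at each interior end $h$. In the notation of \cite{CK}, $\eps=(-1)^\tau$. Put
\[
\delta_\gamma=\sum_h\eps(h)\,\ell_h,\qquad
\mu^\delta_n(x_1,\dots,x_n)=\sum\mu(\delta,\dots,\delta,x_1,\delta,\dots,\delta,x_n,\delta,\dots,\delta).
\]
The second sum runs over all insertions of the cochains of the objects involved. It is finite by Lemma \ref{lem:poly}(1).

\begin{lemma}
The tagged arcs over $\Delta$, with the operations $\mu^\delta$, form an uncurved strictly unital $\Aoo$-category $\cT_\Delta$.
\end{lemma}

\begin{proof}
Since $\|\delta\|=0$, summing the identities of Proposition \ref{prop:curved} over all insertions gives the identities for $\mu^\delta$. Every polygon has a boundary corner, so $\mu^\pol(\delta,\dots,\delta)=0$. Hence $\mu_0^\delta=\mu_0-\delta^2=0$. An input $e_h$ contributes only through the product, so the units remain strict.
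\end{proof}

For a set $\Gamma$ of tagged arcs over $\Delta$, let $\cT_\Gamma$ be the full subcategory on $\Gamma$. It does not depend on the other arcs of $\Delta$.

\subsection{Interior morphisms}

An interior angle $a$ between tagged arcs is \emph{matched} if
\[
\eps(s(a))\,\eps(t(a))=(-1)^{|a|}.
\]
A concatenation is matched exactly when both factors are matched or both are unmatched. The full turn from a tagged arc to itself is unmatched. So exactly one of $\psi,\bar\psi$ is matched, and exactly one of $a,a\ell$ is matched. The products in $\mu_1^\delta(a)$ add up to
\begin{equation}\label{eq:d}
-\delta a+(-1)^{|a|}a\delta=\begin{cases}0&\text{if $a$ is matched or is a boundary angle,}\\-2\eps(s(a))\,a\ell&\text{if $a$ is unmatched.}\end{cases}
\end{equation}

The \emph{interior morphisms} of \cite{CK} are the short matched angles, and the \emph{boundary morphisms} are the positive boundary angles. Both are called \emph{basic}.

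The shift of a tagged arc changes its grading by one and reverses its signs. The trivial interior angles between a tagged arc and its shifts are therefore matched. So the corresponding $e_h$ is closed and invertible, and shifting a tagged arc shifts the object.

\subsection{Disc and composition sequences}\label{sec:types}

Consider a term of \eqref{eq:pol} in $\mu_n^\delta(a_1,\dots,a_n)$, with polygon $P$. The inserted full turns that are entire corners of $P$ are its \emph{folds}. Let $\eps(P)$ be the product of their signs. There are three types of terms.
\begin{enumerate}
\item[(I)] Nothing is removed from the first or last input. The output is $\eps(P)e_h$.
\item[(II)] A positive angle $\theta$ is removed from the start of $a_1$, or $\psi$ from the end of $a_n$. The output is $(-1)^{|\theta|}\eps(P)\theta$ or $\eps(P)\psi$.
\item[(III)] A short angle $\psi$ is removed from an inserted full turn. Apart from folds, $P$ has corners $(a_1,\dots,a_n,\bar\psi)$. Such a polygon occurs twice, with $\psi\bar\psi$ as first input and with $\bar\psi\psi$ as last input. Together they give
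\[
\big((-1)^{|\psi|}\eps(s(\psi))+\eps(t(\psi))\big)\,\eps(P)\,\psi .
\]
This equals $2\eps(t(\psi))\eps(P)\psi$ if $\psi$ is matched, and $0$ otherwise.
\end{enumerate}

\begin{defn}\label{defn:seq}
Let $\vec\phi=(\phi_1,\dots,\phi_n)$ be basic morphisms $\phi_i:\gamma_i\to\gamma_{i+1}$. They form a \emph{disc sequence} if $\gamma_{n+1}=\gamma_1$ and they become the corners of a polygon after inserting at most one fold on each $\gamma_i$. They form a \emph{composition sequence} with value $\psi$ if $\psi:\gamma_1\to\gamma_{n+1}$ is an interior morphism and $(\phi_1,\dots,\phi_n,\bar\psi)$ become the corners of a polygon in the same way.
\end{defn}

These are the notions of \cite[Section 3.3]{CK}, with immersions taken in the orbifold sense, as the degree formulas there require. A fold occurs exactly between consecutive entries that are concatenable. So the polygon is unique by Lemma \ref{lem:poly}(3), and we denote its sign by $\eps(\vec\phi)$ or $\eps(\vec\phi;\psi)$.

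\subsection{Tagged arc systems}

\begin{defn}
A \emph{weak system} is a finite set $\Gamma$ of tagged arcs whose underlying arcs form a dissection, and which satisfies three conditions.
\begin{itemize}
\item \emph{Thick.} Each underlying arc carries at most two members of $\Gamma$. If it carries two, the angle $1_h$ between them is unmatched at exactly one interior end $h$, and the pair is called \emph{thick} at that endpoint. If moreover $\nu=2$, no other arc ends there.
\item \emph{Good.} The members of $\Gamma$ ending at a point $p\in O$ can be listed clockwise as $\gamma_1,\dots,\gamma_r$ so that each short angle from $\gamma_i$ to $\gamma_{i+1}$ is matched. A pair that is thick at $p$ must be $(\gamma_1,\gamma_r)$. A pair that is thick at its other endpoint takes a single place in the list. If $r\geq1$ and no pair is thick at $p$, the corner from $\gamma_r$ to $\gamma_1$ is the \emph{gap} at $p$. It is a full turn when $r=1$.
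\item \emph{Full.} Each face has at most one \emph{defect}, that is, an unmarked segment, a point of $O$ in the face, or a gap.
\end{itemize}
It is a \emph{tagged arc system} if, in addition,
\begin{enumerate}
\item[(A1)] distinct underlying arcs are not isotopic, and
\item[(A2)] each arc with $\nu=2$ has an endpoint adjacent to a face with an unmarked segment.
\end{enumerate}
It is \emph{nice} if all its interior morphisms have degree $0$.
\end{defn}

The gaps are the outward markings and the non-thick folds of \cite[Section 3.4]{CK}. By the good condition, the interior morphisms at $p$ are the short angles from $\gamma_i$ to $\gamma_j$ with $i<j$. This has the following consequence.
\begin{enumerate}
\item[(G)] A concatenation of two interior morphisms is either an interior morphism, or the full turn from $\gamma_1$ to $\gamma_r$ for a thick pair with $\nu=1$.
\end{enumerate}

\section{$\Aoo$-categories of tagged arc systems}\label{sec:cat}

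In this section $\Gamma$ is a tagged arc system. We first compute the minimal model of $\cT_\Gamma$ in the basis of angles, and then rescale the basis.

\subsection{The minimal model}

Let $\cF_\Gamma$ have the objects $\Gamma$, with morphism spaces spanned by the basic morphisms and the units. For composable basic morphisms $a,b$, put $\langle a,b\rangle=1$ if they are concatenable and $\overline{s(b)}$ is an interior end, and $\langle a,b\rangle=0$ otherwise.

\begin{thm}\label{thm:min}
There is a strictly unital $\Aoo$-structure on $\cF_\Gamma$, with $\fm_1=0$, that is quasi-isomorphic to $\cT_\Gamma$. On basic inputs, $\fm_n$ is the sum of the following contributions.
\begin{itemize}
\item If $ab$ is basic, then $\fm_2^\con(a,b)=(-1)^{|a|}ab$.
\item For a disc sequence $\vec\phi$ and basic morphisms $\theta,\psi$,
\begin{align*}
\fm_n^\disc(\phi_1,\dots,\phi_n)&=2^{\langle\phi_n,\phi_1\rangle}\eps(\vec\phi)\,e,\\
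\fm_n^\disc(\theta\phi_1,\phi_2,\dots,\phi_n)&=(-1)^{|\theta|}\eps(\vec\phi)\,\theta,\\
\fm_n^\disc(\phi_1,\dots,\phi_{n-1},\phi_n\psi)&=\eps(\vec\phi)\,\psi .
\end{align*}
\item For a composition sequence with value $\psi$, $\ \fm_n^\comp(\vec\phi)=2\eps(t(\psi))\,\eps(\vec\phi;\psi)\,\psi$.
\item Let $a,b$ be interior morphisms with $ab=\ell_h$, and put $g=\frac12(-1)^{|a|}\eps(s(a))\,e_h$. For a boundary morphism $\theta$,
\[
\fm_3^\thick(\theta,a,b)=(-1)^{|\theta|}\theta g,\qquad \fm_3^\thick(a,b,\theta)=(-1)^{|g|}g\theta .
\]
\end{itemize}
\end{thm}

We use the homological perturbation lemma in the following form \cite[Proposition 1.12]{S}. Let $f_1$ be the inclusion of subcomplexes with zero differential into the morphism complexes of an $\Aoo$-category with operations $\mu^\delta$. Let $\pr$ be a chain projection onto them, and suppose that $\mu_1^\delta H+H\mu_1^\delta=\pr-\mathrm{id}$. For $n\ge2$ put
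\begin{equation}\label{eq:hpl}
R_n=\sum_{r\ge2}\ \sum_{i_1+\dots+i_r=n}\mu_r^\delta(f_{i_1},\dots,f_{i_r}),\qquad f_n=HR_n,\qquad \fm_n=\pr R_n .
\end{equation}
Then $\fm$ is an $\Aoo$-structure and $f$ is a quasi-isomorphism.

\begin{proof}[Proof of Theorem \ref{thm:min}]
\textbf{Step 1: the differential.} Suppose that a polygon contributes to $\mu_1^\delta(a)$. By Lemma \ref{lem:poly}(1), $a$ is a boundary angle and the polygon has exactly one boundary corner. Its sides lie on the arcs joined by $a$, which have $\nu\le1$. So every side touches that corner, and there are at most two sides. This contradicts Lemma \ref{lem:poly}(2) and (A1). Hence $\mu_1^\delta$ is given by \eqref{eq:d}.

Each morphism complex of $\cT_\Gamma$ is therefore the direct sum of the morphism space of $\cF_\Gamma$ and of two-term complexes
\[
x\longmapsto-2\eps(s(x))\,x\ell .
\]
Here $x$ is an unmatched positive interior angle, or $x=e_h$ between the members of a pair that is thick at $h$. In the second case we read $s(x)=h$ and $x\ell=\ell_h$. Let $\pr$ be the projection onto $\cF_\Gamma$. Put $H(x\ell)=\frac12\eps(s(x))\,x$ for these $x$, and $H=0$ on all other basis elements. Then the perturbation lemma applies. Note that $H$ kills boundary angles, short angles, and the elements $e_h$.

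\textbf{Step 2: the recursion.} Evaluate \eqref{eq:hpl} on basic morphisms and units. The outputs of types (I)--(III) are killed by $H$. So $f_2(a,b)=(-1)^{|a|}H(ab)$. By (G), this is the element $g$ when $ab=\ell_h$, and zero otherwise. An input $e_h$ contributes only through the product, and its product with a basic morphism or with another $e_h$ is killed by $H$. By induction, $f_n=0$ for $n\ge3$.

Two nonzero values of $f_2$ are never composable, since each goes from $\gamma_1$ to $\gamma_r$ of a thick pair. Hence $\fm_n=\pr\mu_n^\delta$, except for the additional terms $\pr\mu_2(x,f_2(a,b))$ and $\pr\mu_2(f_2(a,b),x)$ when $n=3$. If $x$ is a unit, the product is a multiple of $g$. If $x$ is an interior morphism, the product is a multiple of an unmatched angle. In both cases $\pr$ kills it. If $x$ is a boundary morphism, we get $\fm^\thick$. In particular, the units are strict.

\textbf{Step 3: the terms $\pr\mu_n^\delta$.} The product gives $\fm^\con$. A polygon with a fold at $p$ covers all faces adjacent to $p$, and no polygon covers a face with an unmarked segment. Two consecutive folds would lie at the two ends of an arc with $\nu=2$, so (A2) excludes them. Thus folds occur only as in Definition \ref{defn:seq}.

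A term of type (I) survives $\pr$ exactly when its output is a unit, that is, when the inputs form a disc sequence. A fold on $\gamma_1$ can be inserted before $\phi_1$ or after $\phi_n$, which gives the factor $2^{\langle\phi_n,\phi_1\rangle}$. A term of type (II) survives exactly when the removed angle is basic. The rest of that input is then basic as well, and we get the other two formulas for $\fm^\disc$. The terms of type (III) give $\fm^\comp$.
\end{proof}

\subsection{Weights and signs}

Now let $\Gamma$ be nice. For an end $h$ of a tagged arc, put $\omega(h)=\eps(h)/2$ if $h$ is interior, and $\omega(h)=1$ otherwise. For basic morphisms put
\[
\omega(a)=\omega(s(a))=\omega(t(a)),\qquad \rho(a)=\omega(\overline{s(a)}),\qquad
\kappa(a,b)=\begin{cases}1/2&\text{if }\langle a,b\rangle=1,\\ \omega(a)&\text{otherwise.}\end{cases}
\]
The two expressions for $\omega(a)$ agree because $\Gamma$ is nice.

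In the notation of \cite[Definitions 4.1--4.4]{CK}, we have $\omega(a)=(-1)^{\sigma(a)}2^{-[a]}$, and $\rho(b)=(-1)^{\sigma(a,b)}2^{-\langle a,b\rangle}$ whenever $a,b$ are concatenable. The factor $(-1)^\Sigma2^{-\Phi}$ attached there to a disc sequence is, term by term,
\[
W=\prod_{i=1}^n\kappa(\phi_i,\phi_{i+1}),\qquad\phi_{n+1}=\phi_1 .
\]
The structure constants of \cite[Definition 4.5]{CK} then read as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
\text{operation}&\text{output}&\text{coefficient}\\\hline
\fm^\con(a,b)&ab&(-1)^{|a|}\rho(b)\\
\fm^\disc(\phi_1,\dots,\phi_n)&e&2^{\langle\phi_n,\phi_1\rangle}W\\
\fm^\disc(\theta\phi_1,\dots,\phi_n)&\theta&(-1)^{|\theta|}W/\rho(\phi_1)\\
\fm^\disc(\phi_1,\dots,\phi_n\psi)&\psi&W/\rho(\psi)\\
\fm^\comp(\phi_1,\dots,\phi_n)&\psi&\eps'\,\omega(\phi_1)^{-1}\prod_{i<n}\kappa(\phi_i,\phi_{i+1})\\
\fm^\thick(\theta,a,b)&\theta'&(-1)^{|\theta|+1}\omega(a)\rho(b)\\
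\fm^\thick(a,b,\theta)&\theta'&\omega(a)\rho(b)
\end{array}
\]
Here $\theta'$ is the path $\theta$ attached to the other member of the thick pair. The sign $\eps'=(-1)^{\sigma(\psi,\phi_1)+\sigma(\phi_n,\psi)}$ is the product of the signs of the folds on the first and last arcs.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The first assertion is Theorem \ref{thm:min}. For nice $\Gamma$, replace each basic morphism $a$ by the basis element $\rho(a)a$. This multiplies a structure constant by $\rho$ of every input, and divides it by $\rho$ of the output unless that is a unit. Since $\rho(ab)=\rho(a)$, we get the first row.

Let $a,b$ be consecutive in a disc or composition sequence. If there is no fold between them, then $\overline{s(b)}=t(a)$, so $\rho(b)=\omega(a)$. If there is a fold of sign $\eps$, then $\eps\rho(b)=\frac12$. In both cases, $\rho(b)$ times the sign of the fold, if any, is $\kappa(a,b)$. Hence $\eps(\vec\phi)\prod_i\rho(\phi_i)=W$, which gives the next three rows.

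For a composition sequence, $2\eps(t(\psi))=\omega(\psi)^{-1}$. The new coefficient is
\[
\frac{\eps'\rho(\phi_1)}{\omega(\psi)\rho(\psi)}\prod_{i<n}\kappa(\phi_i,\phi_{i+1}).
\]
Both $\omega(\psi)\rho(\psi)$ and $\omega(\phi_1)\rho(\phi_1)$ equal the product of $\omega$ over the two ends of $\gamma_1$. This gives the fifth row.

In the thick operations $|a|=|b|=0$, so $|1_h|=-1$ and $g=\omega(a)(1_h-1_{\bar h})$. The old coefficients are thus $(-1)^{|\theta|+1}\omega(a)$ and $\omega(a)$. The thick arc has $\nu=1$ and its two members have the same sign, so $\rho(a)=1$ and $\rho(\theta')=\rho(\theta)$. This gives the last two rows.
\end{proof}

\begin{remark}\label{rem:sign}
We have read $\sigma(\psi,\phi_1)$ and $\sigma(\phi_n,\psi)$ as the tags at the folds of the first and last arcs. As printed in \cite[Definition 4.4]{CK}, they refer to the neighbouring arcs instead. This appears to be a misprint, since the identities fail with that reading.

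For example, take a disc with three markings and $O=\{p,q\}$. Let $\gamma_0,\gamma_1,\gamma_2,\gamma_3$ be the list at $p$, with sign $+1$ at $p$ and interior morphisms of degree $0$. Let $\gamma_1$ end at $q$ with sign $-1$, and let the other arcs end on the three markings. Close the sectors from $\gamma_0$ to $\gamma_2$ and from $\gamma_3$ to $\gamma_0$ by arcs parallel to the boundary. These two sectors together give a composition sequence $(\phi_1,\dots,\phi_4;\psi)$ folded on $\gamma_1$. Let $\chi:\gamma_0\to\gamma_1$ be the interior morphism. The identity for $(\chi,\phi_1,\dots,\phi_4)$ has two terms, with total coefficient $\frac12(1+\eps')$. So $\eps'$ must be $-1$, while the printed definition gives $+1$.
\end{remark}

\section{Morita equivalence}\label{sec:morita}

By Theorem \ref{thm:min}, it suffices to show that $\cT_\Gamma$ has the same Morita class for all weak systems $\Gamma$. This class is unchanged when we shift a tagged arc, or add or delete one that is split-generated by the others. As in \cite{HKK} and \cite{CK}, the required twisted complexes come from faces.

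\begin{lemma}\label{lem:face}
Let $F$ be a face of a dissection with no unmarked segment and no point of $O$, whose boundary corners are cyclically consecutive. Suppose that its sides are tagged so that $F$ is the polygon of a disc sequence $x_i:\gamma_i\to\gamma_{i+1}$, $1\le i\le n$.
\begin{enumerate}
\item No polygon other than $F$ contributes to $\mu^\delta(x_i,\dots,x_j)$ for $1\le i\le j\le n$.
\item If there is no fold on $\gamma_2,\dots,\gamma_n$, then these arcs split-generate $\gamma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A contributing polygon $P$ is convex. A corner of a face is not a product of two positive angles, so the boundary corners of $P$ are distinct corners of $F$. There is at least one. Lift $P$ and $F$ to embedded discs in $U$ that share it. Following the sides with $\nu=0$, we see that they share all boundary corners of $F$. What remains of their boundaries, if anything, are two simple paths in the forest $\Lambda$ with the same endpoints. So $P=F$.

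(2) The products $x_ix_{i+1}$ with $i<n$ vanish, and so does \eqref{eq:d} for each $x_i$. For a proper subword, $F$ can only give a term of type (III) in which $\bar\psi$ is the omitted morphism $x_1$ or $x_n$. Then $\psi$ is unmatched and the term vanishes. Thus $\mu^\delta$ vanishes on all proper subwords, while $\mu^\delta(x_1,\dots,x_n)$ is $e$ or $\pm2e$.

It follows that $x_2,\dots,x_{n-1}$ define a twisted complex $C$ on shifts of $\gamma_2,\dots,\gamma_n$. The morphisms $x_1:\gamma_1\to C$ and $x_n:C\to\gamma_1$ are closed, and their composite is a nonzero multiple of the unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We first remove all interior ends from a weak system.

\textbf{Step 1.} Suppose that two underlying arcs meet. Since the faces are discs, each component of the union of the arcs reaches $\partial S$. So some $p\in O$ carries at least two underlying arcs, one of them with $\nu=1$. Choose $\beta$ with $\nu(\beta)=1$ in the list at $p$, taking $\beta=\gamma_1$ if a pair is thick at $p$. Let $\alpha$ be a neighbour of $\beta$ in the list. It is not thick at $p$, and the corner between $\alpha$ and $\beta$ is a matched corner of a face $F$.

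If $F$ is a bigon without defects, delete $\alpha$ by Lemma \ref{lem:face}. Otherwise, draw an arc $\gamma$ in $F$, close to $\alpha\cup\beta$, that cuts off a triangle, and grade it. If $\alpha$ has a second interior endpoint $q$, tag $\gamma$ so that the corner of the triangle at $q$ is matched. By Lemma \ref{lem:face}, $\{\alpha,\beta\}$ and $\{\gamma,\beta\}$ split-generate each other, so we may replace $\alpha$ by $\gamma$. If $\alpha$ is thick at $q$, we do this for both members of the pair.

The result is a weak system. Indeed, the list at $p$ loses $\alpha$, and $\gamma$ takes the place of $\alpha$ at $q$. The bigon or triangle, which has no defect, merges with the face across $\alpha$. The number of interior ends has decreased. After finitely many repetitions, each point of $O$ carries at most one underlying arc, and that arc has $\nu=1$.

\textbf{Step 2.} Let $\gamma^\pm$ be a thick pair, shifted to have the same grading. Draw a thin loop $\lambda$ around it, with $\nu(\lambda)=0$. The face between them has corners $a:\lambda\to\gamma$, a fold, and $b:\gamma\to\lambda$. By Lemma \ref{lem:face}(2), $\lambda$ split-generates $\gamma^\pm$. By Lemma \ref{lem:face}(1),
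\[
\mu_2^\delta(a^\pm,b^\pm)=(-1)^{|a|}ab\pm e ,
\]
where the superscript indicates the middle object. Subtracting, we see that $\lambda$ is a summand of a shift of $\gamma^+\oplus\gamma^-$. So we may replace every thick pair by such a loop.

Let $\gamma$ be a remaining arc with $\nu=1$. Its gap is the only defect of its face, and hence the only interior corner. By Lemma \ref{lem:face}(2) we may delete $\gamma$, and its endpoint becomes the only defect of the face. In this way we reach a weak system in which all arcs have $\nu=0$.

\textbf{Step 3.} Add a disjoint arc with $\nu=0$ to such a system. It divides a face in two, and one part has no defect. By Lemma \ref{lem:face}, the Morita class does not change. After deleting parallel copies and adding arcs, we may therefore assume that $\Gamma$ is a maximal family of disjoint non-isotopic arcs with $\nu=0$. Its faces are triangles, monogons around a point of $O$, and strips along unmarked segments.

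Collapse each marking to a point, and view each monogon as a pending arc. These families then become the triangulations of the orbifold in the sense of \cite{FeST}. Any two triangulations are related, up to isotopy, by a finite sequence of flips; see \cite[Theorem 4.2]{FeST}, and \cite{H} for $O=\emptyset$. A flip deletes an arc between a triangle and a second triangle or a monogon, and then adds another arc. The intermediate family is a weak system, so flips preserve the Morita class.
\end{proof}

\section{Involutive surfaces}\label{sec:inv}

A tagged arc system $\Gamma$ is \emph{involutive} if all its arcs have $\nu\le1$, each point of $O$ carries at most one underlying arc, and every such arc is thick. After a shift, the members of each thick pair have the same grading. The preimage $\tilde\Gamma$ consists of disjoint graded arcs on $\tilde S$. They form an $\Aoo$-category by the formulas of \cite{HKK}, and $\iota$ acts on it strictly.

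The category $\cF_{\tilde\Gamma}(\tilde S,\iota)$ of \cite[Section 6]{CK} has an object $\tilde\alpha\oplus\iota\tilde\alpha$ for each free orbit of arcs. For each invariant arc $\tilde\beta$, it has the images of the two idempotents $\frac12\left(\begin{smallmatrix}1&\pm1\\\pm1&1\end{smallmatrix}\right)$ of $\tilde\beta\oplus\tilde\beta$. Its morphisms are the invariant ones.

The image of such an idempotent is $\tilde\beta$, with the action of $\iota$ multiplied by $\pm1$. So we can describe the category without matrices. For $\gamma\in\Gamma$, let $E\gamma$ be the direct sum of the arcs over $\gamma$. Let $\eps_\gamma$ be the sign of $\gamma$ if $\nu(\gamma)=1$, and $1$ otherwise. The morphisms from $E\alpha$ to $E\beta$ are those $x$ with $\iota x=\eps_\alpha\eps_\beta x$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
As in \cite{CK}, choose one of the two lifts of each marking. A boundary morphism $a:\alpha\to\beta$ then has a preferred lift $\tilde a$. Put
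\[
E(a)=\tilde a+\eps_\alpha\eps_\beta\,\iota\tilde a ,
\]
and send units to units. There are no interior morphisms, so $E$ is bijective on morphism spaces and $\fm^\comp=\fm^\thick=0$. Also $E(a)E(b)=E(ab)$. It remains to compare the polygon terms with $\fm^\disc$ in Theorem \ref{thm:min}.

The polygons on $\tilde S$ are the lifts of the polygons of disc sequences, two for each. Take such a lift, and write its $i$-th corner as $\iota^{k_i}\tilde\phi_i$. Its coefficient in $E(\phi_1)\otimes\dots\otimes E(\phi_n)$ is
\[
\prod_i(\eps_{\gamma_i}\eps_{\gamma_{i+1}})^{k_i}=\prod_i\eps_{\gamma_i}^{\,k_{i-1}+k_i}=\eps(\vec\phi).
\]
The last equality holds because a side over an arc with $\nu=1$ projects to a fold and joins the two lifts of one marking.

So for the inputs $(\theta\phi_1,\dots,\phi_n)$ the two lifts give the two summands of $(-1)^{|\theta|}\eps(\vec\phi)E(\theta)$, and similarly for $\psi$. For the inputs $\vec\phi$, they give $\eps(\vec\phi)$ times the two summands of the unit if $\nu(\gamma_1)=0$, and $\eps(\vec\phi)$ times the same unit twice if $\nu(\gamma_1)=1$. Between the two members of a thick pair, any output vanishes by invariance. This agrees with $\fm^\disc$, so $E$ is a strict isomorphism.

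Finally, let $\tilde\Gamma$ be any invariant arc system on $\tilde S$. Thus its arcs are disjoint and non-isotopic, and its faces are discs with at most one unmarked segment. An invariant arc or face contains exactly one fixed point, and the others contain none. An invariant face has no unmarked segment, as $\iota$ permutes these freely. So $\tilde\Gamma$ is the preimage of an involutive tagged arc system, and the second assertion follows from Theorem \ref{thm:2}.
\end{proof}

\section{$\Aoo$-identities}\label{sec:id}

In this section we prove Proposition \ref{prop:curved}. We reduce it to the associativity of the category $\cG$ of all angles, including the negative ones.

\subsection{Cutting a polygon}

The following lemma is the only geometric step. The same dichotomy is used for orbigons in \cite[Section 2]{BK}, and it is a form of Tutte's deletion of the root edge of a planar map \cite{T}.

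\begin{lemma}\label{lem:cut}
Let $a_0,\dots,a_n$, with $n\geq1$, be a cyclically composable sequence of positive angles, indexed modulo $n+1$. For each $i$,
\begin{multline}\label{eq:cut}
N(\dots,a_ia_{i+1},\dots)=N(\dots,a_i,\ell^2,a_{i+1},\dots)\\
+\sum_{k}\ \sum_{a_k=c'c''}N(a_{i+1},\dots,a_{k-1},c')\,N(c'',a_{k+1},\dots,a_i).
\end{multline}
Here $c',c''$ are positive, $\ell$ is the full turn at $\overline{t(a_i)}$, and a term containing an undefined angle is zero.
\end{lemma}

\begin{proof}
Consecutive corners of a polygon lie at opposite ends of an arc. So every term vanishes unless $t(a_i)=s(a_{i+1})$, which we now assume. In a polygon counted on the left, follow the preimage of the arc that leaves the corner $a_ia_{i+1}$ between $a_i$ and $a_{i+1}$, and cut along it. If it ends at an interior branch point, the cut opens a new corner $\ell^2$. Otherwise it ends in a corner $a_k$, divides it as $c'c''$, and cuts the polygon in two. This corner is not the initial one, and the terms with $k=i,i+1$ vanish, because no polygon has just one corner. Gluing inverts both constructions.
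\end{proof}

\subsection{Proof of Proposition \ref{prop:curved}}

A \emph{word} $w=(x_1,\dots,x_n)$ is a composable sequence of positive angles and elements $e_h$. There is an empty word at each object. Put $\|w\|=\sum\|x_i\|$ and
\[
D(w)=\sum_{w=w_1w_2w_3}(-1)^{\|w_1\|}\big(w_1,\mu(w_2),w_3\big).
\]
We must show that $\mu D=0$.

For homogeneous multilinear maps $f,g$ from words to $\cG$, put
\[
(f*g)(w)=\sum_{w=w'w''}(-1)^{|g|\,\|w'\|}f(w')\,g(w'').
\]
This product is associative, and $(f*g)D=f*(gD)+(-1)^{|g|}(fD)*g$. We define three such maps, each of them zero on the words not mentioned:
\[
K(\emptyset)=\mu_0,\qquad X(x)=x,\qquad Y(a_1,\dots,a_n)=\sum_c(-1)^{|c|}N(c,a_1,\dots,a_n)\,c^{-1}.
\]
Here the $a_i$ are positive angles, and $c$ runs over the positive angles from the last object of the word to the first. The sum is finite by Lemma \ref{lem:poly}(1). By \eqref{eq:deg}, the map $Z=X+Y$ has degree $1$. We claim that
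\begin{equation}\label{eq:flat}
ZD+Z*Z=K .
\end{equation}

The claim implies the proposition. We have $KD=0$, and $K*Z=Z*K$ because $\ell$ commutes with all angles. Hence
\[
ZD^2=-(Z*Z)D=(K-Z*Z)*Z-Z*(K-Z*Z)=0 .
\]
The part of $ZD^2$ spanned by positive and trivial angles is $XD^2=\mu D$, which therefore vanishes.

It remains to prove \eqref{eq:flat}. Its part spanned by positive and trivial angles is the definition of $\mu=XD$. Indeed, $-X*X$ is the signed product, and the corresponding parts of $-X*Y$ and $-Y*X$ are the two sums in \eqref{eq:pol}. So we fix a positive angle $c$, and show that the coefficient of $(-1)^{|c|}c^{-1}$ in $(YD+Z*Z)(w)$ is zero.

Suppose first that $w=(a_1,\dots,a_n)$ consists of positive angles, with $n\ge1$. Put $a_0=c$ and $z_i=(-1)^{\|a_1\|+\dots+\|a_i\|}$ for $0\le i\le n$. The contributions are the following.
\begin{itemize}
\item The terms $-z_iN(\dots,a_ia_{i+1},\dots)$. They come from the products in $D$ for $0<i<n$, from $X*Y$ for $i=0$, and from $Y*X$ for $i=n$.
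\item The terms $z_iN(\dots,a_i,\ell^2,a_{i+1},\dots)$. They come from inserting $\mu_0$.
\item The terms of the double sum in \eqref{eq:cut}, multiplied by $z_i$. For $k=0$ they come from $Y*Y$. For $k>i$ they come from the second sum in $\mu^\pol(a_{i+1},\dots,a_k)$. For $1\le k\le i$ they come from the first sum in $\mu^\pol(a_k,\dots,a_i)$, with the sign $z_{k-1}(-1)^{|c'|}$, which equals $z_i$ by \eqref{eq:deg}.
\end{itemize}
Outputs $e_h$ of $\mu^\pol$ are killed by $Y$. So the coefficient is the sum over $i$ of $z_i$ times the right side minus the left side of \eqref{eq:cut}, and it vanishes.

The remaining words are degenerate. For the empty word the coefficient is $N(c,\ell^2)$, which is zero since such a polygon would have no boundary corner. If $w=(e_h)$, or if $w$ has two letters of the form $e_h$, there are no terms.

Finally, let $w=(w',e_h,w'')$, where $w'$ and $w''$ consist of positive angles and are not both empty. There are two terms, in which $e_h$ is multiplied into its left or right neighbour, a missing neighbour being played by $c^{-1}$. They are $(-1)^{\|w'\|}N(c,w',w'')$ times $-v$ and times $(-1)^{|1_h|}v'$. Here $v$ and $v'$ are the coefficients in $e_h$ of the trivial angles at the two ends used. These ends are opposite when $N(c,w',w'')\neq0$, so $vv'=(-1)^{|1_h|}$ and the two terms cancel. This proves \eqref{eq:flat}. \qed

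\end{document}
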